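\documentclass[11pt]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}

\title{Existence of hypercyclic commutator maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a separable Banach ideal of operators on $\ell^2$ supports a hypercyclic commutator map, and even a mixing one, if and only if it is not contained in the Hilbert--Schmidt class. For each such ideal we find the exact threshold for the norm of an operator inducing a hypercyclic commutator map. We also prove that polynomials in the backward shift never induce supercyclic commutator maps on the compact operators. These results answer questions of Gilmore, Saksman and Tylli and strengthen their main theorem.
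\end{abstract}

\maketitle

\section{Introduction}

Let $\LL(X)$ denote the algebra of bounded operators on a complex Banach space $X$, and $\KK(X)$ the ideal of compact operators. Each $T \in \LL(X)$ gives rise to the \emph{commutator map}
\begin{equation*}
\Delta_T(S) = TS - ST,
\end{equation*}
which acts boundedly on every Banach ideal of $\LL(X)$. An operator $U$ on a Banach space is \emph{hypercyclic} if some orbit $\{U^n x : n \geq 0\}$ is dense, and \emph{supercyclic} if the scalar multiples of the elements of some orbit form a dense set. The aim of this paper is to decide which ideals of $\LL(\ell^2)$ support a hypercyclic commutator map.

For the multipliers $S \mapsto TS$ and $S \mapsto ST$ hypercyclicity was characterised by Bonet et al.~\cite{BMP04}. Their difference was first studied from this point of view by Gilmore, Saksman and Tylli~\cite{GST17}, whose main theorem concerns the backward shift $B$ on $\ell^2$. It states that $\Delta_{cB}$, and more generally $\Delta_{p(B)}$ for a polynomial $p$, is never hypercyclic on $\KK(\ell^2)$. They also ruled out Riesz operators on all ideals, normal operators on the Hilbert--Schmidt class $C_2$, and all operators on the trace class. Gilmore~\cite{Gil19} extended several of these obstructions to the maps $S \mapsto T_1S - ST_2$, and found hypercyclic maps of that form with $T_1$ or $T_2$ scalar.

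The principal problem posed in \cite{GST17} is whether any commutator map on any separable Banach ideal is hypercyclic. It was also asked there whether this can happen on $\LL(\ell^2)$ with the strong operator topology, whether dual hypercyclic weighted shifts provide examples, and whether $\Delta_B$ is supercyclic on $\KK(\ell^2)$. To our knowledge these questions have remained open.

Our main result, Theorem~\ref{thm:main}, says that a separable Banach ideal $J \subset \LL(\ell^2)$ supports a hypercyclic commutator map if and only if $J \not\subset C_2$, and that the map can then be chosen mixing. This covers $\KK(\ell^2)$ and the Schatten classes $C_p$ with $p > 2$, and it settles the case of the strong operator topology as well. Theorem~\ref{thm:sharp} determines how large the inducing operator has to be. On $\KK(\ell^2)$ there is an example with $\|T\| \le R$ exactly when $R > 1/2$, and on $C_p$, for $2 < p < \infty$, exactly when
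\begin{equation*}
R > \frac{1}{2\cos(\pi/2k)},
\end{equation*}
where $k$ is the least odd integer with $k \geq p$. For such $R$ a typical operator of norm at most $R$ is an example.

Section~\ref{sec:obstructions} contains the necessary conditions, and also shows that weighted backward shifts never give examples. The finite-dimensional part of the construction is carried out in Section~\ref{sec:matrices} and the two theorems are deduced in Section~\ref{sec:existence}. In Section~\ref{sec:shift} we strengthen the main theorem of \cite{GST17} by proving that $\Delta_{\varphi(B)}$ is not even supercyclic on $\KK(\ell^2)$, for any holomorphic $\varphi$ of class $C^2$ on the closed unit disc.

\section{Background and Setting}

As in \cite{GST17}, a \emph{Banach ideal} of $\LL(\ell^2)$ is a two-sided ideal $J$ containing the finite rank operators, with a complete norm such that $\|ASA'\|_J \le \|A\| \|S\|_J \|A'\|$ and $\|S\| \le \|S\|_J$, the latter being an equality for $S$ of rank one. Throughout, $J$ denotes a separable Banach ideal of $\LL(\ell^2)$. The finite rank operators are then dense in $J$ \cite[Chapter III, \S 6]{GK69}, so that $J \subset \KK(\ell^2)$. We write $\|\cdot\|_q$ for the norm of $C_q$. By density and the closed graph theorem, $J \subset C_q$ if and only if an estimate $\|S\|_q \le C\|S\|_J$ holds for the finite rank operators.

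The $J$-norm of a finite rank operator depends only on its singular values, so it makes sense for operators on any finite-dimensional Hilbert space. The symbol $\otimes$ always refers to the tensor product of spaces, vectors or operators. The Schmidt decomposition of $X$ gives
\begin{equation} \label{eq:tensor}
\|X \otimes Y\|_J \le \|X\|_1 \|Y\|_J .
\end{equation}
If $V$ is a finite-dimensional subspace of a Hilbert space $V'$, then $P_V$ is the orthogonal projection onto $V$, and we regard $\LL(V)$ as a subspace of $\LL(V')$ by extending operators by zero on $V^\perp$. The open unit disc is denoted by $\DD$ and the unit circle by $\TT$.

The ball $\BB_R = \{T \in \LL(\ell^2) : \|T\| \le R\}$ is a Polish space in the strong$^*$ topology, in which $T_m \to T$ means that $T_m \to T$ and $T_m^* \to T^*$ strongly (cf.~\cite{GMM21}). The map
\begin{equation} \label{eq:joint}
\BB_R \times J \to J, \qquad (T,S) \mapsto \Delta_T(S)
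\end{equation}
is continuous. Indeed, continuity in $T$ is clear when $S$ has finite rank, and $\|\Delta_T\| \le 2R$ on $J$.

By Birkhoff's theorem, an operator $U$ on a separable Banach space is hypercyclic if and only if for all nonempty open sets $\mathcal U_+, \mathcal U_-$ there is an $n$ with $U^n(\mathcal U_+) \cap \mathcal U_- \neq \emptyset$. It is \emph{mixing} if this holds for all large $n$. The \emph{comparison principle} says that mixing, hypercyclicity and supercyclicity are inherited through continuous linear intertwining maps with dense range. In particular they pass from $\Delta_T$ on $J$ to $\Delta_T$ on any larger separable Banach ideal. We refer to \cite{BM09} for these facts.

\section{Obstructions to Hypercyclicity} \label{sec:obstructions}

We begin by removing the normality assumption from \cite[Corollary 4.2]{GST17}. The use of bilinear forms to obstruct cyclicity is well known, and a closely related general argument is given by Shkarin~\cite{Shk08}.

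\begin{prop} \label{prop:HS}
If $J \subset C_2$, then $\Delta_T$ is not supercyclic on $J$ for any $T \in \LL(\ell^2)$.
\end{prop}

\begin{proof}
Write $\Delta = \Delta_T$. For $X, Y \in C_2$ we have $\tr(\Delta(X)Y) = -\tr(X\Delta(Y))$, and hence $\tr(\Delta(X)X) = 0$. It follows for $S \in J$ and $n \geq 0$ that
\begin{equation*}
-\tr\big(\Delta^{2n}(S)\Delta(S)\big) = \tr\big(\Delta^{2n+1}(S)S\big) = (-1)^n \tr\big(\Delta^{n+1}(S)\Delta^n(S)\big) = 0 .
\end{equation*}
If $\Delta(S) \ne 0$ the orbit of $S$ therefore lies in the union of two closed hyperplanes through the origin. If $\Delta(S) = 0$ it lies in $\CC S$.
\end{proof}

Traces of higher powers give a restriction on the norm. For odd $k \geq 3$ put
\begin{equation*}
r_k = \frac{1}{2\cos(\pi/2k)} .
\end{equation*}
These numbers decrease from $1/\sqrt3$ to $1/2$. The Fourier estimate in the next proof is of a kind familiar from the stability theory of difference schemes (cf.~\cite{Tho65}).

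\begin{prop} \label{prop:lower}
Let $k \geq 3$ be odd and $J \subset C_k$. If $\|T\| \le r_k$, then $\Delta_T$ is not hypercyclic on $J$.
\end{prop}

\begin{proof}
The map $S \mapsto \tr(S^k)$ is continuous from $J$ onto $\CC$, so it is enough to show that it is bounded on every orbit. Let $p(z) = \prod_{j=1}^k (z_j - z_{j+1})$, where $z_{k+1} = z_1$, and write $p^n = \sum_\alpha c_{n,\alpha} z^\alpha$. By cyclicity of the trace
\begin{equation*}
\tr\big( (\Delta_T^n S)^k \big) = \sum_{|\alpha| = kn} c_{n,\alpha} \tr\big(T^{\alpha_1} S \cdots T^{\alpha_k} S\big).
\end{equation*}
By H\"older's inequality the modulus is at most $r_k^{kn} \|p^n\|_A \|S\|_k^k$, where $\|\cdot\|_A$ is the sum of the moduli of the coefficients. As this norm is submultiplicative, we need only bound $r_k^{2kn}\|p^{2n}\|_A$.

On $\TT^k$ we have $p^2 = -(z_1 \cdots z_k)^2 |p|^2$. Since $p$ is homogeneous, it follows that $r_k^{2kn}\|p^{2n}\|_A = \|F^n\|_A$, where $d = k-1$ and $F$ is the trigonometric polynomial $r_k^{2k}|p(z_1, \dots, z_d, 1)|^2$ on $\TT^d$. Writing $z_{j+1}/z_j = e^{i\theta_j}$ identifies the set $\{F \neq 0\}$ with the union of the convex sets
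\begin{equation*}
\{\theta \in (0,2\pi)^k : \theta_1 + \dots + \theta_k = 2\pi l\}, \qquad 1 \le l \le k-1 .
\end{equation*}
On each of them $\log|p| = \sum_j \log(2\sin(\theta_j/2))$ has negative definite Hessian, and its maximum is $k\log(2\sin(\pi l/k))$. This is largest for $l = (k\pm1)/2$, when it equals $-k\log r_k$. Thus $0 \le F \le 1$, and the value $1$ is attained at exactly two points, which are nondegenerate maxima. If $\rho$ denotes the distance to these two points, then $F \le e^{-c\rho^2}$ and $|\nabla F| \le C\rho$ for some $c, C > 0$.

Let $|\beta| \le d$ and $n \ge 2d$. The derivative $\partial^\beta (F^n)$ is a sum of boundedly many terms of modulus at most $n^m F^{n-m} \prod_{i=1}^m |\partial^{\beta_i} F|$, where $\beta_i \neq 0$ and $\sum_i \beta_i = \beta$. If exactly $s$ of the $\beta_i$ have order one, then $2m - s \le |\beta|$ and the term is at most $C n^{|\beta|/2} (\sqrt n \rho)^s e^{-cn\rho^2/2}$. Hence $\|\partial^\beta (F^n)\|_{L^2}^2 \le C n^{|\beta| - d/2}$. The Cauchy--Schwarz inequality and Parseval's identity now give
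\begin{equation*}
\|F^n\|_A^2 \le C \sum_{\alpha \in \mathbb Z^d} \Big(1 + \frac{|\alpha|^2}{n}\Big)^{-d} \cdot \sum_{|\beta| \le d} n^{-|\beta|} \|\partial^\beta (F^n)\|_{L^2}^2 \le C' n^{d/2} n^{-d/2} = C'. \qedhere
\end{equation*}
\end{proof}

The next observation applies in particular to the dual hypercyclic shift of Salas~\cite{Sal91}, which was proposed as a candidate in \cite{GST17}.

\begin{prop}
Let $We_j = w_j e_{j-1}$ be a bounded unilateral or bilateral weighted backward shift on $\ell^2$. Then $\Delta_W$ is not hypercyclic on any separable Banach ideal.
\end{prop}

\begin{proof}
For $h \in C^1(\TT)$ the operator $D_h = \diag(\hat h(j))$ satisfies $\|D_h\|_1 \le C\|h\|_{C^1}$ and $WD_h = D_{\bar z h}W$. By induction
\begin{equation*}
\tr(D_h \Delta_W^n S) = \tr\big(D_{(1-\bar z)^n h} W^n S\big).
\end{equation*}
Choose $h$ with $\hat h(0) \ne 0$ and supported where $|1-z| \|W\| \le 1/2$. Then the nonzero functional $\tr(D_h \,\cdot\,)$ tends to zero along every orbit.
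\end{proof}

\section{Commutator Maps of Matrices} \label{sec:matrices}

All Hilbert spaces in this section are finite-dimensional. A statement containing $\pm$ is to be read with the upper signs throughout or with the lower signs throughout, and $|\lambda|^{-1} < 1$ simply means $|\lambda| > 1$.

For $T \in \LL(V)$ let $\EE_\pm(T) \subset \LL(V)$ be the sum of the generalised eigenspaces of $\Delta_T$ for the eigenvalues with $|\lambda|^{\pm1} < 1$. Negative powers of $\Delta_T$ refer to its restriction to $\EE_-(T)$. Thus
\begin{equation*}
\Delta_T^{\pm n} X \to 0 \quad \text{as } n \to \infty, \qquad X \in \EE_\pm(T).
\end{equation*}
In the spirit of the Godefroy--Shapiro criterion~\cite{GS91}, we want both subspaces to come close to prescribed operators. We first achieve this for a single rank one projection, with no control on the norm of the inducing matrix. A second step will restore that control.

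A \emph{label} is a $2 \times 2$ array $\mu = (\mu_{ab})$ of complex numbers. For two labels we write $\mu \to \nu$ if
\begin{equation} \label{eq:arrow}
|\nu_{1b} - \mu_{a1}| < 1 < |\nu_{2b} - \mu_{a2}| \qquad \text{for all } a, b \in \{1,2\}.
\end{equation}
Given an integer $q \ge 2$, call $\Lambda \subset \CC$ \emph{$q$-admissible} if, in the directed graph formed by the labels with entries in $\Lambda$, some fixed label lies on a closed walk of length $m$ for every $m > q$. This property is invariant under rotations of $\Lambda$.

\begin{lem} \label{lem:admissible}
\begin{enumerate}[(i)]
\item The interval $[-4,4]$ is $2$-admissible.
\item If $k \geq 3$ is odd and $r_k < r < 1$, then $\{0\} \cup r\TT$ is $\max(2,k-2)$-admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $x, y \in \{\pm1, \pm2\}$ and $z \in \{-2,2,4\}$ let
\begin{equation*}
\mu(x,y,z) = \begin{pmatrix} 0 & 2x/5 \\ 2y/5 & z \end{pmatrix}.
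\end{equation*}
Then $\mu(x,y,z) \to \mu(x',y',z')$ whenever $|x'-y| \le 2$, $|y'-x| \geq 3$ and $z' \neq z$. The first two conditions hold along each of the following cyclic sequences of pairs $(x,y)$:
\begin{align*}
&(-2,2),\ (2,1),\ (-1,-2); \\
&(-2,2),\ (2,2),\ (2,-2),\ (-2,-2); \\
&(-2,2),\ (2,2),\ (2,-1),\ (1,-2),\ (-2,-2).
\end{align*}
Every cycle can be properly coloured by the three values of $z$, starting with $z = 2$. So $\mu(-2,2,2)$ lies on closed walks of lengths $3$, $4$ and $5$, and concatenation gives all greater lengths.

(ii) Let $\omega = e^{i\pi(k-1)/k}$, so that $\omega^k = 1$ and $|r - r\omega| = r/r_k > 1$. We claim that for each $m > \max(2,k-2)$ there are distinct points $z_j \in r\TT$, $j \in \mathbb Z/m\mathbb Z$, with
\begin{equation*}
(z_{-1}, z_0, z_1) = (r\bar\omega, r, r\omega) \qquad \text{and} \qquad |z_{j+1} - z_j| > 1 \ \text{ for all } j .
\end{equation*}
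To see this, start from $(r, r\omega, r, r\bar\omega)$ if $m$ is even and from $(r, r\omega, \dots, r\omega^{k-1})$ if $m$ is odd. Insert copies of the pair $r, r\omega$ after the second term until the length is $m$. Finally move the points other than $z_{-1}, z_0, z_1$ slightly along the circle to make all of them distinct.

For $z \in r\TT$ the set $\{x \in r\TT : |x - z| > 1\}$ is an open arc centred at $-z$, of fixed angular length in $(0,2\pi)$. So for each pair $z \ne z'$ in $r\TT$ we may fix a point $x = x(z,z') \in r\TT$ with $|x - z| < 1 < |x - z'|$. Since $r < 1$, the labels
\begin{equation*}
\mu^j = \begin{pmatrix} 0 & x(z_{j-1}, z_{j+1}) \\ z_j & z_j \end{pmatrix}
\end{equation*}
satisfy $\mu^j \to \mu^{j+1}$ for all $j$, and $\mu^0$ does not depend on $m$.
\end{proof}

The following lemma is where the size of the ideal enters. Its proof borrows from symbolic dynamics the device of realising a polynomial by a graph of cycles joined at one vertex.

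\begin{lem} \label{lem:model}
Suppose that $J \not\subset C_q$ and that $\Lambda$ is $q$-admissible, and let $\varepsilon > 0$. Then there exist a Hilbert space $Z$ with $1 < \dim Z < \infty$, a diagonalisable $D \in \LL(Z)$ with $\sigma(D) \subset \Lambda$, a rank one orthogonal projection $P \in \LL(Z)$ and $G_\pm \in \EE_\pm(D)$ such that $\|G_\pm - P\|_J < \varepsilon$.
\end{lem}

\begin{proof}
We first find $\zeta_1, \dots, \zeta_d \in \CC$ with
\begin{equation} \label{eq:moments}
\|\diag(\zeta_i)\|_J < \varepsilon \qquad \text{and} \qquad 1 + \sum_i \zeta_i^m = 0 \quad (1 \le m \le q).
\end{equation}
Start from the empty list and treat $m = 1, \dots, q$ in turn. Suppose that the $m$th power sum has to be changed by $c \neq 0$. Since $J \not\subset C_m$, there are finitely many $t_i > 0$ with $\sum t_i^m = 1$ and $\|\diag(t_i)\|_J$ as small as we wish. Append all the numbers $\beta t_i$, where $\beta$ runs through the roots of $\beta^m = c/m$. This adds $c$ to the $m$th power sum and leaves the lower ones unchanged, and we can ensure that it increases the $J$-norm by less than $\varepsilon/q$. This proves \eqref{eq:moments}. By Newton's identities
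\begin{equation} \label{eq:poly}
(1-t) \prod_{i=1}^d (1 - \zeta_i t) = 1 - \sum_{m=q+1}^{d+1} c_m t^m
\end{equation}
for some $c_m \in \CC$.

Form a directed graph consisting of one cycle of each length $m = q+1, \dots, d+1$, where the cycles share one vertex and are otherwise disjoint. On the cycle of length $m$ give one edge the weight $c_m$ and the other edges the weight $1$. Let $Z_0$ be the vector space with the vertices as a basis, let $e_{wv}$ be the matrix unit sending $v$ to $w$, and put
\begin{equation*}
G = \sum_{v \to w} g_{wv} e_{wv},
\end{equation*}
where $g_{wv}$ is the weight of the edge $v \to w$. No two cycles are disjoint, so the permutation expansion of $\det(I - tG)$ is the right-hand side of \eqref{eq:poly}. The eigenvalues of $G$ are therefore $1, \zeta_1, \dots, \zeta_d$, possibly followed by zeros. Choose a basis in which $G$ is upper triangular with this diagonal, rescale it to make the entries above the diagonal sufficiently small, and declare it orthonormal. Then $\|G - P_0\|_J < \varepsilon$, where $P_0$ is the orthogonal projection onto the first basis vector.

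By admissibility we can attach to each vertex $v$ a label $\mu^v$ with entries in $\Lambda$, so that $\mu^v \to \mu^w$ for every edge $v \to w$. In $\CC^2$ let $f_1 = (1,0)$ and $f_2 = (1,\eta)$, where $\eta > 0$, and let $p_1, p_2$ be the complementary idempotents with ranges $\CC f_1, \CC f_2$. On $Z = Z_0 \otimes \CC^2 \otimes \CC^2$ the idempotents $\Pi^v_{ab} = e_{vv} \otimes p_a \otimes p_b^*$ annihilate each other and sum to $I$. Define
\begin{equation*}
D = \sum_{v,a,b} \mu^v_{ab} \Pi^v_{ab}.
\end{equation*}
For $s = 1,2$ let $K_s \xi = \langle \xi, f_1 \otimes f_s \rangle f_s \otimes f_1$ on $\CC^2 \otimes \CC^2$. Then $K_s = (p_s \otimes I) K_s (I \otimes p_s^*)$, and so
\begin{equation*}
e_{wv} \otimes K_s = \sum_{a,b} \Pi^w_{sb} (e_{wv} \otimes K_s) \Pi^v_{as}.
\end{equation*}
The map $\Delta_D$ multiplies the term indexed by $a, b$ by $\mu^w_{sb} - \mu^v_{as}$. Hence \eqref{eq:arrow} shows that $G_+ = G \otimes K_1$ lies in $\EE_+(D)$ and $G_- = G \otimes K_2$ lies in $\EE_-(D)$. Finally $K_1$ is a rank one orthogonal projection and $K_2 \to K_1$ as $\eta \to 0$. The lemma follows with $P = P_0 \otimes K_1$ and $\eta$ small enough.
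\end{proof}

We say that $T' \in \LL(V')$ is a \emph{$\delta$-extension} of $T \in \LL(V)$ if $V \subset V'$ and
\begin{equation*}
\|T'P_V - T\| + \|P_V T' - T\| < \delta .
\end{equation*}
A \emph{resolution} of $T$ is a finite family $(E_i, \lambda_i)$, where the $E_i$ are mutually annihilating idempotents which commute with $T$ and sum to $I$, and each $(T - \lambda_i)E_i$ is nilpotent. The scalars $\lambda_i$ need not be distinct. The space $E_i \LL(V) E_l$ is then invariant under $\Delta_T$, and $\Delta_T - (\lambda_i - \lambda_l)$ is nilpotent on it.

The next lemma moves eigenvalues along prescribed paths. It rests on the spectral instability of large Jordan blocks, which also underlies the approximation of normal operators by nilpotent ones (cf.~\cite{Her74}).

\begin{lem} \label{lem:move}
Let $T \in \LL(V)$ with $\|T\| < R$, let $\gamma_i \colon [0,1] \to R\DD$ be continuous paths, and suppose that $(E_i, \gamma_i(0))$ is a resolution of $T$. For every $\delta > 0$ there is a $\delta$-extension $T'$ of $T$ with $\|T'\| < R$ and the following properties.
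\begin{enumerate}[(i)]
\item $T'$ has a resolution $(E_i', \gamma_i(1))$ with $E_i' P_V = P_V E_i' = E_i$.
\item If $|\gamma_i(t) - \gamma_l(t)|^{\pm1} < 1$ for all $t$, then
\begin{equation*}
\sup_{n \geq 0} \|\Delta_{T'}^{\pm n} X - \Delta_T^{\pm n} X\|_1 \le \delta \|X\|_1, \qquad X \in E_i \LL(V) E_l .
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
By compactness there are $\rho > 0$ and $0 < \theta < 1$ such that $|\gamma_i| + 2\rho < R$ for all $i$, and such that the pairs in (ii) satisfy
\begin{equation} \label{eq:gap}
|\gamma_i - \gamma_l| + 4\rho \le \theta \qquad \text{or} \qquad |\gamma_i - \gamma_l| - 4\rho \geq \theta^{-1}
\end{equation}
on $[0,1]$, according to the sign. Property (i) implies $E_i\LL(V)E_l \subset E_i'\LL(V')E_l'$, so the conclusions for consecutive time intervals can be combined, with the errors adding up. After subdividing $[0,1]$ we may therefore assume that $|\gamma_i(1) - \gamma_i(0)| \le \rho$ for all $i$.

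Put $D_t = \sum_i \gamma_i(t) E_i$, $N = T - D_0$ and $M = D_1 - D_0$. Rescaled Jordan bases for the nilpotent operator $N$ on the spaces $E_iV$ give a second inner product on $V$, in which the $E_i$ are orthogonal projections and $\|N\|_* \le \rho$. Denote this Hilbert space by $V_*$, and note that $\|M\|_* \le \rho$.

Let $Q$ be the nilpotent Jordan block on $\CC^L$, let $h = L^{-1/2}(1, \dots, 1)$, and let $P_h$ be the orthogonal projection onto $\CC h$. Then
\begin{equation} \label{eq:jordan}
\|(I-Q)P_h\| = \|P_h(I-Q)\| = L^{-1/2}.
\end{equation}
On $V' = V \otimes \CC^L$ define $E_i' = E_i \otimes I$ and
\begin{equation} \label{eq:Tprime}
T' = T \otimes I + M \otimes (I - Q) = D_1 \otimes I + N \otimes I - M \otimes Q .
\end{equation}
The last two terms are commuting nilpotent operators which commute with the $E_i'$, so $(E_i', \gamma_i(1))$ is a resolution of $T'$.

We give $V'$ the following inner product. The subspaces $V \otimes h$ and $V \otimes h^\perp$ are orthogonal, the first is identified with $V$ in its \emph{original} inner product, and the second carries the inner product of $V_* \otimes h^\perp$. Thus $P_V = I \otimes P_h$, which gives (i), and $X \in \LL(V)$ is identified with $X \otimes P_h$. The norms of $V'$ and $V_* \otimes \CC^L$ are equivalent with constants independent of $L$.

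By \eqref{eq:jordan} and \eqref{eq:Tprime}, both $T'P_V - T$ and $P_VT' - T$ have norm $O(L^{-1/2})$. The compression of $T'$ to $V \otimes h^\perp$ is the same operator, with the same norm, in $V'$ as in $V_* \otimes \CC^L$. By the second expression in \eqref{eq:Tprime} this norm is at most $\max_i |\gamma_i(1)| + 2\rho$. Consequently
\begin{equation*}
\|T'\| \le \max\big( \|T\|,\ \max_i |\gamma_i(1)| + 2\rho \big) + O(L^{-1/2}),
\end{equation*}
and for large $L$ we have a $\delta$-extension with $\|T'\| < R$.

To prove (ii), equip $E_i'\LL(V')E_l'$ with the trace norm coming from $V_* \otimes \CC^L$, and let $a$ and $b$ be the restrictions of $\Delta_{T'}$ and $\Delta_{T \otimes I}$ to this space. They commute, since $T'$ and $T \otimes I$ do. They differ from the scalar $\gamma_i(1) - \gamma_l(1)$ by the commutator maps of $N \otimes I - M \otimes Q$ and $(N - M) \otimes I$ respectively, each of which has norm at most $4\rho$. So $\|a^{\pm1}\|, \|b^{\pm1}\| \le \theta$ by \eqref{eq:gap}. Factorising the difference of the powers gives
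\begin{equation*}
\|(a^{\pm n} - b^{\pm n}) Y\| \le n\theta^{n-1} \|(a-b)Y\| .
\end{equation*}
For $Y = X \otimes P_h$ we have $b^{\pm n} Y = (\Delta_T^{\pm n} X) \otimes P_h$, while
\begin{equation*}
(a - b) Y = MX \otimes (I-Q)P_h - XM \otimes P_h(I-Q)
\end{equation*}
has norm $O(L^{-1/2})\|X\|_1$. Since $\sup_n n\theta^{n-1} < \infty$ and the two trace norms are equivalent uniformly in $L$, (ii) holds for large $L$.
\end{proof}

Combining the last two lemmas gives the extension step on which both existence theorems are based.

\begin{prop} \label{prop:step}
Suppose that $J \not\subset C_q$ and that $\Lambda \subset R\DD$ is $q$-admissible. Let $T \in \LL(V)$ with $V \ne \{0\}$ and $\|T\| < R$, and let $\delta > 0$. Then there are a $\delta$-extension $T' \in \LL(V')$ of $T$, with $V' \neq V$, $\|T'\| < R$ and $\sigma(T') \subset \Lambda$, and linear maps $\Phi_\pm \colon \LL(V) \to \EE_\pm(T')$ such that
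\begin{equation} \label{eq:step1}
\|\Phi_\pm X - X\|_J \le \delta \|X\|_J, \qquad X \in \LL(V).
\end{equation}
If $\sigma(T)$ and $\Lambda$ lie on two perpendicular lines through the origin, we can also arrange that
\begin{equation} \label{eq:step2}
\sup_{n \geq 0} \|\Delta_{T'}^{\pm n} \Phi_\pm X - \Delta_T^{\pm n} X\|_J \le \delta \|X\|_J, \qquad X \in \EE_\pm(T).
\end{equation}
\end{prop}

\begin{proof}
Choose $C$ such that $\|X\|_1 \le C\|X\|_J$ on $\LL(V)$ and $\sup_n \|\Delta_T^{\pm n}X\|_1 \le C\|X\|_J$ on $\EE_\pm(T)$. Take $Z, D, P, G_\pm$ from Lemma~\ref{lem:model} with $\varepsilon = \delta/(2C)$. Identify $V$ with $V \otimes PZ \subset V \otimes Z$, so that $X \in \LL(V)$ becomes $X \otimes P$, and put $\Phi_\pm X = X \otimes G_\pm$. Then \eqref{eq:step1} follows from \eqref{eq:tensor}.

Let $(E_i, \lambda_i)$ and $(F_j, \mu_j)$ be the resolutions of $T$ and $D$ by their spectral idempotents. Then $(E_i \otimes F_j, \lambda_i)$ is a resolution of $T \otimes I$. Apply Lemma~\ref{lem:move} to it, with paths $\gamma_{ij}$ in $R\DD$ from $\lambda_i$ to $\mu_j$ and with a tolerance $\delta' \le \delta$. Since $V$ reduces $T \otimes I$, the resulting $T'$ is a $\delta$-extension of $T$, and $\sigma(T') \subset \Lambda$. In the decomposition
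\begin{equation} \label{eq:blocks}
X \otimes G_\pm = \sum_{i,i',j,j'} E_i X E_{i'} \otimes F_j G_\pm F_{j'}
\end{equation}
every nonzero term has $|\mu_j - \mu_{j'}|^{\pm1} < 1$. Hence $\Phi_\pm X \in \EE_\pm(T')$ by Lemma~\ref{lem:move}(i).

In the perpendicular case take $\gamma_{ij}(t) = \lambda_i \cos(\pi t/2) + \mu_j \sin(\pi t/2)$. By Pythagoras' theorem these paths stay in $R\DD$, and
\begin{equation*}
|\gamma_{ij}(t) - \gamma_{i'j'}(t)|^2 = |\lambda_i - \lambda_{i'}|^2 \cos^2(\pi t/2) + |\mu_j - \mu_{j'}|^2 \sin^2(\pi t/2).
\end{equation*}
If $X \in \EE_\pm(T)$, the nonzero terms of \eqref{eq:blocks} also have $|\lambda_i - \lambda_{i'}|^{\pm1} < 1$, so Lemma~\ref{lem:move}(ii) applies to each of them. The sum of their trace norms is at most $C'\|X\|_J$, where $C'$ does not depend on $\delta'$. Taking $\delta' \le \delta/(2C')$ we get
\begin{equation*}
\|\Delta_{T'}^{\pm n} \Phi_\pm X - (\Delta_T^{\pm n} X) \otimes G_\pm\|_J \le \tfrac12 \delta \|X\|_J
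\end{equation*}
for all $n$. Moreover $\|(\Delta_T^{\pm n} X) \otimes (G_\pm - P)\|_J \le \frac12\delta\|X\|_J$ by \eqref{eq:tensor}, and \eqref{eq:step2} follows.
\end{proof}

\section{Hypercyclic Commutator Maps} \label{sec:existence}

We can now characterise the ideals that support a hypercyclic commutator map.

\begin{thm} \label{thm:main}
For a separable Banach ideal $J \subset \LL(\ell^2)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Delta_T$ is mixing on $J$ for some $T \in \LL(\ell^2)$.
\item $\Delta_T$ is hypercyclic on $J$ for some $T \in \LL(\ell^2)$.
\item $\Delta_T$ is supercyclic on $J$ for some $T \in \LL(\ell^2)$.
\item $J \not\subset C_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii) and (ii) implies (iii), while (iii) implies (iv) by Proposition~\ref{prop:HS}.

Assume (iv). Starting from $T_0 = 0$ on $V_0 = \CC$, apply Proposition~\ref{prop:step} repeatedly with $q = 2$ and $R = 5$. At step $m \geq 1$ we use $\delta = 2^{-m}$ and $\Lambda = i^m[-4,4]$, which is $2$-admissible by Lemma~\ref{lem:admissible}. Consecutive spectra lie on perpendicular lines, so we obtain $T_m \in \LL(V_m)$ and maps $\Phi_{\pm,m} \colon \LL(V_{m-1}) \to \EE_\pm(T_m)$ satisfying both \eqref{eq:step1} and \eqref{eq:step2}.

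Identify the completion of $\bigcup_m V_m$ with $\ell^2$. For $x \in V_{m-1}$ both $(T_m - T_{m-1})x$ and $(T_m - T_{m-1})^*x$ have norm at most $2^{-m}\|x\|$. Hence $(T_m)$ converges in $\BB_5$ to an operator $T$.

Fix a sign, let $A \in \LL(V_l)$ and let $m > l$. Define $X_m = \Phi_{\pm,m} A$ and $X_j = \Phi_{\pm,j} X_{j-1}$ for $j > m$. Then $X_j \in \EE_\pm(T_j)$, and $\|X_j\|_J \le 3\|A\|_J$ by \eqref{eq:step1}. The sequences $(\Delta_{T_j}^{\pm n} X_j)_{n \geq 0}$ belong to the Banach space $c_0(J)$, and by \eqref{eq:step2} they converge in it as $j \to \infty$. Their limit $(Y_n^\pm)_{n \geq 0}$ satisfies
\begin{equation*}
\|Y_0^\pm - A\|_J \le 6 \cdot 2^{-m} \|A\|_J .
\end{equation*}
Moreover, the continuity of \eqref{eq:joint} gives
\begin{equation} \label{eq:orbits}
\Delta_T Y_n^+ = Y_{n+1}^+, \qquad \Delta_T Y_{n+1}^- = Y_n^- .
\end{equation}

Now let $\mathcal U_+, \mathcal U_- \subset J$ be nonempty open sets. Since $\bigcup_l \LL(V_l)$ is dense in $J$ and $m$ may be taken arbitrarily large, there are null sequences $(Y_n^+)$ and $(Y_n^-)$ satisfying \eqref{eq:orbits} with $Y_0^\pm \in \mathcal U_\pm$. For all large $n$ we then have
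\begin{equation*}
Y_0^+ + Y_n^- \in \mathcal U_+ \qquad \text{and} \qquad \Delta_T^n (Y_0^+ + Y_n^-) = Y_n^+ + Y_0^- \in \mathcal U_- .
\end{equation*}
Thus $\Delta_T$ is mixing on $J$.
\end{proof}

\begin{cor}
There is a single $T \in \LL(\ell^2)$ such that $\Delta_T$ is mixing on $\KK(\ell^2)$ and on $C_p$ for every $2 < p < \infty$, and has a dense orbit in $\LL(\ell^2)$ for the strong operator topology.
\end{cor}

\begin{proof}
Let $J$ be the closure of the finite rank operators in the ideal norm $\|S\|_J = \sup_n n^{-1/2} \sum_{j \le n} s_j(S)$, where the $s_j(S)$ are the singular values. As $s_n(S) \le n^{-1/2}\|S\|_J$, we have $J \subset C_p$ for all $p > 2$. The operators $\diag(j^{-1/2})_{j \le n}$ are bounded in $J$ but not in $C_2$, so $J \not\subset C_2$. Apply Theorem~\ref{thm:main} and the comparison principle, noting that $J$ is strongly dense in $\LL(\ell^2)$.
\end{proof}

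\begin{rmk}
The space $\KK(\ell^p)$ also supports a mixing commutator map for $1 < p < \infty$. Perform the above construction with $J = \KK(\ell^2)$, put $W_0 = V_0$ and $W_m = V_m \ominus V_{m-1}$, and let $X$ be the $\ell^p$-sum of the $W_m$. By a theorem of Pe{\l}czy\'nski~\cite{Pel60} such a sum of finite-dimensional Hilbert spaces is isomorphic to $\ell^p$. The operator norms on $\LL(V_m)$ coming from $X$ and from $\ell^2$ differ by a factor of at most $m+1$. Also $T_m - T_{m-1}$ is within $2^{-m}$, in $\LL(\ell^2)$, of the compression of $T_m$ to $W_m$. Since $\sum_m (m+1)2^{-m} < \infty$, the $T_m$ are uniformly bounded on $X$, they and their adjoints converge strongly, and the orbits in the proof converge in $c_0(\KK(X))$. As $\bigcup_m \LL(V_m)$ is dense in $\KK(X)$, the rest of the proof is unchanged.
\end{rmk}

\begin{rmk}
Chaos cannot be added to the list in Theorem~\ref{thm:main}: the periodic points of a hypercyclic $\Delta_T \colon J \to J$ are never dense. Indeed, they lie in the span of $\mathcal S = \bigcup_{\lambda \in \CC} \ker(\Delta_T - \lambda)$, which is a multiplicative semigroup of compact operators. If $\Delta_T S = \lambda S$ with $\lambda \neq 0$, then $\Delta_T (S^n) = n\lambda S^n$, so $S$ is nilpotent. If $\Delta_T S = 0$ and $S$ had a nonzero eigenvalue, the corresponding finite rank Riesz projection $F$ would commute with $T$, and $\tr(F\,\cdot\,)$ would vanish on the range of $\Delta_T$. Hence $\mathcal S$ consists of quasinilpotent operators. By Turovskii's theorem~\cite{Tur99} a semigroup of compact quasinilpotent operators has a common nontrivial closed invariant subspace, so its span is not dense in $J$.
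\end{rmk}

We turn to the norm of the inducing operator. For $J \not\subset C_2$ let $r(J) = r_k$, where $k$ is the least odd integer with $J \subset C_k$, and let $r(J) = 1/2$ if there is no such integer. For $R > 1$ a typical element of $\BB_R$ is known to be hypercyclic on $\ell^2$, see Grivaux, Matheron and Menet~\cite{GMM21}. For commutator maps the critical radius is $r(J)$.

\begin{thm} \label{thm:sharp}
Let $J \subset \LL(\ell^2)$ be a separable Banach ideal with $J \not\subset C_2$. The set
\begin{equation*}
\{T \in \BB_R : \Delta_T \text{ is hypercyclic on } J\}
\end{equation*}
is empty if $R \le r(J)$, and it is a dense $G_\delta$ subset of $\BB_R$ if $R > r(J)$.
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:lower}, or from $\|\Delta_T\| \le 2\|T\|$ when $r(J) = 1/2$.

Let $R > r(J)$. There is an odd $k \geq 3$ with $r_k < R$ and $J \not\subset C_q$, where $q = \max(2,k-2)$. By Lemma~\ref{lem:admissible} the disc $R\DD$ contains a $q$-admissible set. For nonempty open sets $\mathcal U_+, \mathcal U_- \subset J$ let $\mathcal O$ be the set of $T \in \BB_R$ such that $\Delta_T^n(\mathcal U_+) \cap \mathcal U_- \neq \emptyset$ for some $n$. It is open by the continuity of \eqref{eq:joint}. By the theorems of Birkhoff and Baire, applied to a countable base of $J$, it remains to show that $\mathcal O$ is dense.

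Fix $T \in \BB_R$ and let $V_l$ be the span of the first $l$ unit vectors. Choose $A_\pm \in \mathcal U_\pm$ lying in $\LL(V_l)$ for all large $l$. Apply Proposition~\ref{prop:step} to $(1 - 1/l) P_{V_l} T P_{V_l} \in \LL(V_l)$ with $\delta = 1/l$, and realise the resulting space as a subspace of $\ell^2$ containing $V_l$. This gives operators $T_l'$ which tend to $T$ in $\BB_R$. By \eqref{eq:step1}, for large $l$ there are $X_\pm \in \EE_\pm(T_l') \cap \mathcal U_\pm$. Writing $\Delta = \Delta_{T_l'}$, for large $n$ the operator $X_+ + \Delta^{-n}X_-$ lies in $\mathcal U_+$, and its image $\Delta^n X_+ + X_-$ under $\Delta^n$ lies in $\mathcal U_-$. Hence $T_l' \in \mathcal O$.
\end{proof}

\section{Supercyclicity and the Backward Shift} \label{sec:shift}

In this section $(e_j)_{j \geq 0}$ is the unit vector basis of $\ell^2$, and $Be_0 = 0$, $Be_j = e_{j-1}$ for $j \ge 1$. Recall that $\|f(B)\| \le \|f\|_\infty$ for $f$ in the disc algebra. Let $\mathcal A$ be the class of holomorphic functions on $\DD$ whose second derivative extends continuously to $\overline\DD$. Their Taylor coefficients are absolutely summable.

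We shall need an arc of the circle whose image lies on the boundary of the convex hull of $\varphi(\overline\DD)$.

\begin{lem} \label{lem:arc}
Let $\varphi \in \mathcal A$ be nonconstant and put $\nu(w) = w\varphi'(w)$. There is a nonempty open arc $\Gamma \subset \TT$ on which $\nu$ does not vanish and
\begin{equation} \label{eq:support}
\re \big( \overline{\nu(w)} (\varphi(z) - \varphi(w)) \big) \le 0, \qquad w \in \Gamma,\ z \in \overline\DD .
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be the compact set of those $w \in \TT$ at which $\re(\bar\alpha\varphi)$ attains its maximum over $\overline\DD$ for some $\alpha \in \TT$. At such a point the tangential derivative vanishes, and the outer normal derivative is positive by Hopf's lemma, so $\bar\alpha\nu(w) > 0$. Hence \eqref{eq:support} holds for $w \in E$, and the map $g = \nu/|\nu|$ is $C^1$ near $E$ with $g(E) = \TT$.

It suffices to show that $E$ has an interior point. The image of the critical points of $g$ in $E$ is compact and has measure zero by Sard's theorem, so it is nowhere dense. The rest of $E$ is a countable union of compact sets near each of which $g$ is a diffeomorphism. If $E$ were nowhere dense, $g(E)$ would therefore be meagre in $\TT$, which is absurd.
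\end{proof}

The first half of the next proof is a quantitative form of the generating function argument in \cite[Theorem 5.1]{GST17}. It shows that a supercyclic orbit would have to decay extremely fast along a subsequence. The second half shows that such decay forces the orbit to be finite.

\begin{thm} \label{thm:shift}
Let $\varphi \in \mathcal A$. Then $\Delta_{\varphi(B)}$ is not supercyclic on $\KK(\ell^2)$, nor on any other separable Banach ideal of $\LL(\ell^2)$.
\end{thm}

\begin{proof}
By the comparison principle it is enough to consider $\KK(\ell^2)$, and we may assume that $\varphi$ is nonconstant. Write $T = \varphi(B)$ and $\Delta = \Delta_T$, and suppose that $S$ is a supercyclic vector with $\|S\| = 1$. Let $P$ be the orthogonal projection onto $\CC e_0$. Since a finite union of lines is nowhere dense, there are $n_j \to \infty$ and $\lambda_j \in \CC$ with $\varepsilon_j = \|\lambda_j \Delta^{n_j} S - P\| \to 0$. We first claim that
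\begin{equation} \label{eq:decay}
n_j \|\Delta^{n_j} S\|^{1/n_j} \to 0 .
\end{equation}

For $z \in \DD$ let $D_z = \diag(1, z, z^2, \dots)$. Then $\|D_z\|_1 = (1-|z|)^{-1}$ and $TD_z = D_z\varphi(zB)$, so by induction
\begin{equation} \label{eq:generating}
\tr(D_z \Delta^n S) = \tr\big(D_z (\varphi(B) - \varphi(zB))^n S\big).
\end{equation}
With $M = \|\varphi'\|_\infty$, the holomorphic functions $g_j(z) = \lambda_j \tr(D_z \Delta^{n_j} S)$ therefore satisfy
\begin{equation} \label{eq:twobounds}
|g_j(z)| \le \frac{|\lambda_j| (M|1-z|)^{n_j}}{1-|z|}, \qquad |g_j(z) - 1| \le \frac{\varepsilon_j}{1-|z|} .
\end{equation}
On the disc $|z - \frac12| \le \frac12$ we have $|1-z|^2 \le 2(1-|z|)$, so $g_j$ extends continuously to this closed disc once $n_j \geq 3$. Parametrise its boundary by $z(\theta) = (1 + e^{i\theta})/2$, $|\theta| \le \pi$. Then $|1 - z(\theta)| \le |\theta|$, and $u(\theta) = (1 - |z(\theta)|)^{-1} = (1 - \cos(\theta/2))^{-1}$ has an integrable logarithm.

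Suppose that \eqref{eq:decay} fails. Since $|\lambda_j| \|\Delta^{n_j}S\| \to 1$, we have $|\lambda_j| \le (Cn_j)^{n_j}$ along a subsequence. With $c = 1/(eCM)$, the first bound in \eqref{eq:twobounds} gives $|g_j(z(\theta))| \le e^{-n_j} u(\theta)$ for $|\theta| \le c/n_j$. Using the second bound for the remaining $\theta$, we obtain by subharmonicity
\begin{equation*}
2\pi \log|g_j(1/2)| \le -2c + \int_{|\theta| \le c/n_j} \log u \, d\theta + \int_{-\pi}^{\pi} \log(1 + \varepsilon_j u) \, d\theta .
\end{equation*}
Both integrals tend to zero, whereas $g_j(1/2) \to 1$. This contradiction proves \eqref{eq:decay}.

Next we show that \eqref{eq:decay} forces $\Delta^2 S = 0$. For $X \in \LL(\ell^2)$ and $f \in C^1(\TT, \ell^2)$ put
\begin{equation*}
[X, f] = \sum_{m \geq 0} \langle Xe_m, \hat f(m) \rangle .
\end{equation*}
Then $|[X,f]| \le \|X\| \sum_m \|\hat f(m)\| \le C\|X\| \|f\|_{C^1}$. We have $[TX, f] = [X, T^*f]$ and $[XB, f] = [X, \bar w f]$, where $w$ is the variable on $\TT$. Summing the Taylor series of $\varphi$ gives $[XT,f] = [X, \bar\varphi f]$, and so
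\begin{equation} \label{eq:pairing}
[\Delta X, f] = [X, (T - \varphi(w))^* f].
\end{equation}

Take $\nu$ and $\Gamma$ from Lemma~\ref{lem:arc} and let $A(w) = \nu(w)(T - \varphi(w))^*$, which is a $C^1$ function on $\TT$. By \eqref{eq:support} we have $\|e^{tA(w)}\| \le 1$ for $w \in \Gamma$ and $t \geq 0$. Fix $f \in C^1(\TT,\ell^2)$ with support in $\Gamma$. The derivative of $e^{tA}$ along the circle is $\int_0^t e^{sA} A' e^{(t-s)A} \, ds$, so $\|e^{tA} f\|_{C^1} \le C(1+t)$. By \eqref{eq:pairing} the smooth function $F(t) = [S, e^{tA} f]$, $t \geq 0$, satisfies
\begin{equation*}
F^{(n)}(t) = [\Delta^n S, \nu^n e^{tA} f], \qquad |F^{(n)}(t)| \le C^{n+1} \|\Delta^n S\| (1+t),
\end{equation*}
for all $n \geq 0$. In particular $|F(t) - F(0)| \le C't$ for all $t \geq 0$. Moreover, by \eqref{eq:decay} there are positive numbers $\eta_j \to 0$ with $|F^{(n_j)}(t)| \le (\eta_j/n_j)^{n_j}(1+t)$.

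Take $j$ so large that $n = n_j \geq 3$ and $\tau = n^2/(e\eta_j) \geq 1$, and let $p$ be the Taylor polynomial of $F$ at $0$ of degree $n-1$. Since $n! \geq (n/e)^n$, Taylor's formula gives
\begin{equation*}
|F(t) - p(t)| \le (1+t)(t/\tau)^n \le 2t, \qquad 0 \le t \le \tau .
\end{equation*}
Hence the polynomial $q(t) = (p(t) - p(0))/t$ is bounded by $C' + 2$ on $[0,\tau]$. Markov's inequality for the derivative of a polynomial on an interval yields
\begin{equation*}
\tfrac12 |F''(0)| = |q'(0)| \le \frac{2n^2}{\tau}(C'+2) = 2e(C'+2)\eta_j .
\end{equation*}
Letting $j \to \infty$ we conclude that $[\Delta^2 S, \nu^2 f] = 0$.

As $\nu$ has no zeros on $\Gamma$, it follows that $[\Delta^2 S, \bar h y] = 0$ for every $y \in \ell^2$ and every scalar $C^1$ function $h$ supported in $\Gamma$. This says that the $H^2$ function $\sum_{m \geq 0} \langle (\Delta^2 S) e_m, y \rangle w^m$ vanishes almost everywhere on $\Gamma$, and hence identically. Thus $\Delta^2 S = 0$, which is impossible for a supercyclic vector.
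\end{proof}

\begin{rmk}
No smoothness is needed to exclude hypercyclicity. The identity \eqref{eq:generating} holds for every $\varphi$ in the disc algebra. If $z \in (0,1)$ is so close to $1$ that $\|\varphi(B) - \varphi(zB)\| \le 1$, then the nonzero functional $\tr(D_z\,\cdot\,)$ is bounded on each orbit of $\Delta_{\varphi(B)}$.
\end{rmk}

We finish with some questions that our arguments leave open. The mixing examples in Theorem~\ref{thm:main} satisfy $\|T\| \le 5$, and we do not know whether the threshold $r(J)$ of Theorem~\ref{thm:sharp} is also the correct one for mixing. Can a commutator map on $\KK(\ell^2)$ be frequently hypercyclic? Finally, does Theorem~\ref{thm:shift} hold for every bounded holomorphic function $\varphi$ on $\DD$?

\end{document}
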